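\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\widetilde\Sigma}
\newcommand{\Minf}{\widetilde\Sigma(\infty)}
\newcommand{\ga}{\gamma}

\begin{document}
\title[A short proof of magnetic visibility]{A short proof of magnetic visibility and its dynamical consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Magnetic flows, quasigeodesics, visibility, orbit-equivalence}
\subjclass{37D40, 37D35}

\begin{abstract}
Hasselblatt and Wang described the geometry at infinity and the topological dynamics of magnetic flows on closed negatively curved surfaces with nonpositive magnetic curvature. We give a short proof of their theorems on the magnetic boundary, visibility, flat strips, orbit-equivalence, periodic orbits, transitivity, expansivity and equilibrium states. It rests on one estimate in Fermi coordinates, which shows that magnetic geodesics are uniform quasigeodesics unless the flow is a horocycle flow.
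\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A charged particle in a constant magnetic field on a surface moves along a curve of constant geodesic curvature $\mu$. If the Gaussian curvature is bounded above by a constant less than $-\mu^2$, these curves lift to quasigeodesics, and the Morse lemma ties the magnetic flow to the geodesic flow. Horocycles show that this can fail when the bound equals $-\mu^2$. For that reason, Hasselblatt and Wang \cite{HW} built the theory of the borderline case without quasigeodesics. We show that on a closed surface the horocycle flow is the only exception, and we use this to shorten their proofs.

\subsection{Main results}
Let $\Sigma$ be a closed connected oriented Riemannian surface with Gaussian curvature $K$, and let $\mu\in\R$. Write $i$ for rotation by $\pi/2$. A \emph{magnetic geodesic} is a unit-speed curve with $D\dot\ga/dt=\mu\,i\dot\ga$. The one with initial velocity $v$ is $\ga_v$, and $f_tv=\dot\ga_v(t)$ is the \emph{magnetic flow} on $T^1\Sigma$. The \emph{magnetic curvature} is $K_\mu=K+\mu^2$. We denote the universal cover by $\M$ and its ideal boundary by $\Minf$.

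\begin{definition}[{\cite[Definition 1.1]{HW}}]
We use the following hypotheses.
\begin{enumerate}[label=\textbf{\upshape(H\arabic*)}]
\item\label{H1} $K<0$ and $K_\mu\le0$.
\item\label{H2} \ref{H1} holds and $K_\mu\not\equiv0$.
\item\label{H3} \ref{H2} holds and, up to a time shift, at most one magnetic geodesic runs from $x$ to $y$ whenever $x\ne y\in\Minf$.
\end{enumerate}
The surface is \emph{magnetically flat} if it satisfies \ref{H1} and $K_\mu\equiv0$.
\end{definition}

Two magnetic geodesics in $\M$ are \emph{forward} (\emph{backward}) \emph{asymptotic} if their forward (backward) halves are at finite Hausdorff distance. A vector $v$ is \emph{singular} if $K_\mu\equiv0$ along $\ga_v$, and \emph{regular} otherwise. This agrees with the definition by parallel magnetic Jacobi fields in \cite{HW}: it says that $\ddot y+K_\mu y=0$ has a nonzero constant solution along $\ga_v$.

\begin{theorem}\label{main}
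Assume \ref{H1}.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{boundary}\textbf{\upshape Magnetic boundary.} Every magnetic geodesic in $\M$ has limits $\ga(\pm\infty)\in\Minf$. Two magnetic geodesics are forward (backward) asymptotic if and only if their forward (backward) limits agree. For each $p\in\M$, the maps $v\mapsto\ga_v(\pm\infty)$ are homeomorphisms $T^1_p\M\to\Minf$. This identifies the space of asymptote classes with $\Minf$.

\item\label{ends}\textbf{\upshape Endpoints and flatness.} If $\Sigma$ is magnetically flat, the two endpoints of every magnetic geodesic coincide. Under \ref{H2} they never do.

\item\label{visibility}\textbf{\upshape Magnetic visibility.} Under \ref{H2}, for all $x\ne y\in\Minf$ there is a magnetic geodesic with $\ga(-\infty)=x$ and $\ga(\infty)=y$.

\item\label{strips}\textbf{\upshape Magnetic flat strips.} If more than one magnetic geodesic runs from $x$ to $y\neq x$, then their union is an embedded strip $S\colon[0,h]\times\R\to\M$ on which $K_\mu=0$. The curves $S(c,\cdot)$ are these magnetic geodesics, the component of $\partial_cS$ normal to them is constant, and $d(S(c_1,\tau),S(c_2,\R))=|c_1-c_2|$ for all $\tau$.

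\item\label{equivalence}\textbf{\upshape Orbit-equivalence.} Under \ref{H2}, the geodesic flow is an orbit factor of the magnetic flow. The two flows are orbit-equivalent if and only if \ref{H3} holds.

\item\label{periodic}\textbf{\upshape Periodic orbits.} Under \ref{H2}, regular periodic vectors are dense. In particular, there are infinitely many periodic orbits and no wandering vectors.

\item\label{transitive}\textbf{\upshape Topological transitivity.} The magnetic flow has a dense forward orbit. Under \ref{H2}, all dense orbits are regular.

\item\label{expansive}\textbf{\upshape Expansivity.} The magnetic flow is kinematic-expansive, and $f_1$ is entropy-expansive. The flow is expansive if and only if \ref{H3} holds.

\item\label{states}\textbf{\upshape Equilibrium states.} Every continuous potential has an equilibrium state. In particular, there is a measure of maximal entropy.
\end{enumerate}
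\end{theorem}

These are the first nine results listed in \cite[\S1.1]{HW}, and they include everything announced in its abstract. There, \ref{states} is stated for Bowen-bounded potentials. The remaining two items of that list, on the magnetic distance and on orthospheres \cite[\S4]{HW}, are separate matters and are not treated here. Our estimate also proves the conjecture in \cite[\S3.3]{HW}; see Corollary~\ref{conjecture}.

\subsection{Organization of this article}
Section~\ref{background} states the classical facts we use. Section~\ref{fermi} shows that the geodesics normal to a magnetic geodesic $\ga$ give global coordinates on $\M$, in which the metric is $j^2dt^2+ds^2$. For a horocycle, $j=e^{-\mu s}$, so one can take a shortcut by moving far to the left of $\ga$. On a normal ray that meets negative magnetic curvature, however, $j$ stays away from zero. Under \ref{H2}, compactness makes this happen for a definite proportion of the rays, so $\ga$ is a quasigeodesic. This argument and the proof of visibility are in Section~\ref{quasi}.

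Section~\ref{flat} follows a second magnetic geodesic in the same coordinates and obtains the boundary and the flat strips. Sections~\ref{factor} and~\ref{exp} deduce the dynamics. The proof uses no magnetic Jacobi fields, stable variations or axial isometries, and it assumes none of the results on magnetic flows discussed next.

\subsection{Some prior works on magnetic flows}
Adachi \cite{Adachi1} considered the geodesic rays normal to a magnetic geodesic on its convex side and showed that they neither focus nor meet. Lemma~\ref{coordinates} is a two-sided, quantitative form of that observation. Corollary~\ref{connect} and the uniqueness of the magnetic ray from a point to an ideal point are also due to Adachi \cite{Adachi2}; we reprove both.

For $K_\mu<0$, Grognet \cite{Grognet} proved the quasigeodesic property and orbit-equivalence. Peyerimhoff and Siburg \cite{PS} proved the quasigeodesic property for minimal magnetic geodesics above the Ma\~n\'e critical value. Garc\'ia and Ruggiero \cite{GR} recently proved visibility for surfaces without conjugate points, again assuming that the energy is above the critical value. They also use Liouville's formula \eqref{liouville}, in horocyclic coordinates. Our passage from quasigeodesics to visibility is the same as theirs and goes back to Morse \cite{Morse}. The new step is Proposition~\ref{estimate}, which obtains the quasigeodesic property from \ref{H2} alone.

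The proof in \cite{HW} starts from the theorems of Adachi and Grognet, constructs the boundary with stable magnetic Jacobi fields, and obtains visibility from barriers made with axial isometries. We keep three ideas from it: a large region on one side of a magnetic geodesic must meet $\{K_\mu<0\}$; the orbit map is orthogonal projection to a geodesic, as in \cite{Grognet}; and shear in flat strips causes kinematic-expansivity.

\section{Background}\label{background}
From now on \ref{H1} holds.

\subsection{Geodesic flows and quasigeodesics}
Write $\pi v$ for the footpoint of $v$, $g_v$ for the geodesic with initial velocity $v$, and $f^0$ for the geodesic flow. In the cone topology, $\M\cup\Minf$ is a closed disk, any two of its points are joined by a unique geodesic, and $(v,r)\mapsto g_v(r)$ is continuous on $T^1\M\times[-\infty,\infty]$ \cite{EO}. The geodesic flow of $\Sigma$ is Anosov. It is expansive, it has a dense forward orbit, and its periodic vectors are dense \cite{FH}.

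\begin{theorem}[Morse lemma; {\cite[Chapter III.H]{BH}, \cite[Chapter 5]{GH}}]
Given $a,b>0$, there is $D$ with the following property. If a unit-speed curve $c\colon\R\to\M$ satisfies $d(c(t_1),c(t_2))\ge a|t_1-t_2|-b$ for all $t_1,t_2$, then it has distinct limits $c(\pm\infty)\in\Minf$. Moreover, for $-\infty\le t_1<t_2\le\infty$, the arc of $c$ from $c(t_1)$ to $c(t_2)$ is within Hausdorff distance $D$ of the geodesic with the same endpoints.
\end{theorem}

\subsection{Magnetic flows: the classical cases}\label{classical}
If $\mu=0$, then \ref{H3} holds and Theorem~\ref{main} consists of standard facts about the geodesic flow. Reversing the orientation changes the sign of $\mu$. \emph{We therefore assume $\mu>0$}, so magnetic geodesics turn left.

If $\Sigma$ is magnetically flat, then $\M$ is the hyperbolic plane of curvature $-\mu^2$. The curve $\ga_v$ is a horocycle with its horodisk on the left, and both its endpoints are $g_{iv}(\infty)$. Concentric horocycles are equidistant, and the horocycle flow of a closed surface is minimal \cite{Hedlund}. This gives \ref{boundary}, \ref{ends} and \ref{transitive} in the flat case, where \ref{strips} is vacuous.

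\subsection{Dynamics preliminaries}\label{dynamics}
A flow is an \emph{orbit factor} of another if a continuous surjection sends the orbits of the latter onto its orbits. If this map is a homeomorphism, the flows are \emph{orbit-equivalent}.

The flow $f$ is \emph{expansive} if for every $\epsilon>0$ there is $\delta>0$ with the following property: if $\rho\colon\R\to\R$ is continuous, $\rho(0)=0$ and $d(f_tv,f_{\rho(t)}w)\le\delta$ for all $t$, then $w=f_tv$ for some $|t|<\epsilon$. It is \emph{kinematic-expansive} if this holds for $\rho=\mathrm{id}$. The map $f_1$ is \emph{entropy-expansive} if, for some $\delta>0$, all the sets
\[
Z_\delta(v)=\{w\mid d(f_nv,f_nw)\le\delta\text{ for all }n\in\mathbb Z\}
\]
have zero topological entropy \cite{Bowen}. By compactness, these notions do not depend on the metric on $T^1\Sigma$; we use the Sasaki metric. An \emph{equilibrium state} for $\varphi$ is a flow-invariant probability measure $\nu$ that maximizes $h_\nu(f_1)+\int\varphi\,d\nu$.

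We need two general facts about compact metric spaces. Orbit-equivalence preserves expansivity \cite{BW}, \cite[Theorem 1.7.8]{FH}. For an entropy-expansive homeomorphism, entropy is an upper semicontinuous function of the invariant measure \cite{Misiurewicz}.

\section{Magnetic flows with nonpositive magnetic curvature}

\subsection{Fermi coordinates}\label{fermi}
For a magnetic geodesic $\ga=\ga_v$ in $\M$, put
\[
E(t,s)=E_v(t,s)=\exp_{\ga(t)}\bigl(s\,i\dot\ga(t)\bigr),\qquad k=-K_\mu\circ E\ge0.
\]

\begin{lemma}\label{coordinates}
The map $E\colon\R^2\to\M$ is a diffeomorphism. In these coordinates the metric is $j^2dt^2+ds^2$, where
\begin{equation}\label{j}
j(t,s)=e^{-\mu s}+\int_0^s\frac{\sinh\mu(s-r)}{\mu}\,k(t,r)\,j(t,r)\,dr\ \ge\ e^{-\mu s}.
\end{equation}
\end{lemma}

\begin{proof}
Along the geodesic $E(t,\cdot)$, the field $\partial_tE$ is a Riemannian Jacobi field with initial value $\dot\ga$ and initial derivative $D(i\dot\ga)/dt=-\mu\dot\ga$. So it is $j$ times the parallel translate of $\dot\ga$, where
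\[
j_{ss}-\mu^2j=kj,\qquad j(t,0)=1,\qquad j_s(t,0)=-\mu .
\]
Variation of constants gives the equality in \eqref{j}. For either sign of $s$, the integral is nonnegative as long as $j\ge0$ between $0$ and $s$. Hence $j(t,\cdot)$ has no first zero on either side of $0$, and the inequality follows.

The pulled-back metric $j^2dt^2+ds^2$ dominates the complete hyperbolic metric $e^{-2\mu s}dt^2+ds^2$, so it is complete. A local isometry from a complete surface is a covering map, and $\M$ is simply connected.
\end{proof}

Thus $s$ is the signed distance to $\ga$, positive on its left. The curves $\{t=t_0\}$ are complete geodesics, each bounding the two half-planes $\{t\ge t_0\}$ and $\{t\le t_0\}$. Geodesics have such coordinates too, with $j\ge1$.

\begin{corollary}\label{connect}
For $p\ne q\in\M$ there are $v\in T^1_p\M$ and $t>0$ with $\ga_v(t)=q$.
\end{corollary}

\begin{proof}
Let $u\in T^1_p\M$ point along the geodesic to $q$. The coordinates $(t_v,s_v)=E_v^{-1}(q)$ are continuous in $v$ by the implicit function theorem. At the two ends of the half-circle $\langle v,u\rangle\ge0$ we have $iv=\pm u$, hence $s_v=\pm d(p,q)$. So $s_v=0$ for some $v$ with $\langle v,u\rangle>0$, and this last inequality means that $t_v>0$.
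\end{proof}

\subsection{Quasigeodesics and magnetic visibility}\label{quasi}

\begin{proposition}\label{estimate}
Under \ref{H2} there are $a,b>0$ such that, for every magnetic geodesic and all $t_1,t_2,s_1,s_2\in\R$,
\begin{equation}\label{qg}
d\bigl(E(t_1,s_1),E(t_2,s_2)\bigr)\ge a|t_1-t_2|-b .
\end{equation}
In particular, magnetic geodesics are uniform quasigeodesics.
\end{proposition}

\begin{proof}
Let $R=2\operatorname{diam}\Sigma$. Define a continuous function $m\ge0$ on $T^1\Sigma$, and by lifting on $T^1\M$, by
\[
m(v)=\min\Bigl\{e^{-\mu(R+1)},\ \int_0^R\bigl|K_\mu(g_{iv}(r))\bigr|\,e^{-\mu r}\,dr\Bigr\}.
\]
In the coordinates of $\ga_v$ we have
\begin{equation}\label{jm}
j(t,s)\ge m(f_tv)\qquad\text{for all }t,s.
\end{equation}
For $s\le R+1$ this follows from $j\ge e^{-\mu s}$. For $s\ge R+1$, keep only the part $0\le r\le R$ of the integral in \eqref{j}; there $\mu^{-1}\sinh\mu(s-r)\ge1$ and $j(t,r)\ge e^{-\mu r}$.

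The function $m$ does not vanish identically on any orbit. Indeed, the band $\{0\le s\le R\}$ contains the closed ball of radius $R/2$ about $E(0,R/2)$. This ball projects onto $\Sigma$, so it contains a point where $K_\mu<0$.

The open sets $\{v\mid\int_{-T}^Tm(f_tv)\,dt>0\}$ therefore cover $T^1\Sigma$, and they increase with $T$. By compactness there are $T,b>0$ such that the integral of $m$ over every orbit segment of length $2T$ is at least $b$. By \eqref{jm}, any path from $E(t_1,s_1)$ to $E(t_2,s_2)$ has length at least
\[
\int j\,|dt|\ \ge\ \Bigl|\int_{t_1}^{t_2}m(f_tv)\,dt\Bigr|\ \ge\ \frac b{2T}\,|t_1-t_2|-b.\qedhere
\]
\end{proof}

Under \ref{H2}, the Morse lemma now applies to all magnetic geodesics with a single constant $D$. So each of them has two distinct endpoints, which proves Theorem~\ref{main}\ref{ends}. Also, two of them are forward (backward) asymptotic exactly when they share the forward (backward) endpoint, because this is true of geodesic rays. The uniformity of $D$ makes the endpoints continuous:

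\begin{lemma}\label{continuity}
Under \ref{H2}, the map $(v,t)\mapsto\ga_v(t)$ is continuous on $T^1\M\times[-\infty,\infty]$.
\end{lemma}

\begin{proof}
For $0<t\le\infty$, let $u(v,t)$ be the initial vector of the geodesic from $\pi v$ to $\ga_v(t)$. For finite $t$, the point $\ga_v(t)$ is at distance at least $at-b$ from $\pi v$ and within $D$ of the ray with initial vector $u(v,\infty)$. Since $\exp_{\pi v}^{-1}$ is $1$-Lipschitz, the angle between $u(v,t)$ and $u(v,\infty)$ is at most $\arcsin(D/(at-b))$ for large $t$, uniformly in $v$. So $u$ is continuous at $t=\infty$, and hence so is $\ga_v(t)=g_{u(v,t)}\bigl(d(\pi v,\ga_v(t))\bigr)$. The same argument works at $-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\ref{visibility}]
Let $g$ be the geodesic from $x$ to $y$. By Corollary~\ref{connect} there is a magnetic arc from $g(-n)$ to $g(n)$. It has a point within $D$ of $g(0)$; let $v_n$ be its velocity there. Then $g(\pm n)=\ga_{v_n}(t_n^\pm)$ with $t_n^\pm\to\pm\infty$. A subsequence of $(v_n)$ converges to some $v$, and Lemma~\ref{continuity} gives $\ga_v(-\infty)=x$ and $\ga_v(\infty)=y$.
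\end{proof}

The next statement was conjectured in \cite[\S3.3]{HW}. It is not needed later.

\begin{corollary}\label{conjecture}
If the geodesic ray from $\ga(t_0)$ to $\ga(\infty)$ is orthogonal to $\ga$ for one magnetic geodesic $\ga$ and one $t_0$, then $\Sigma$ is magnetically flat. In particular, the same holds for all $\ga$ and $t_0$.
\end{corollary}

\begin{proof}
The ray lies in $\{t=t_0\}$. Under \ref{H2}, its distance from $\ga(t)$ would tend to infinity with $t$ by \eqref{qg}, contrary to the Morse lemma.
\end{proof}

\subsection{Magnetic boundary and flat strips}\label{flat}
Fix the coordinates of a magnetic geodesic $\ga$. The level curves of $s$ have unit tangent $e=\partial_t/j$ and geodesic curvature $\kappa=-j_s/j$. Differentiating \eqref{j} gives
\begin{equation}\label{kappa}
(\mu-\kappa)\,j=\int_0^se^{\mu(s-r)}\,k(t,r)\,j(t,r)\,dr .
\end{equation}
So $\kappa\le\mu$ where $s\ge0$, and $\kappa\ge\mu$ where $s\le0$.

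Let $\sigma(\tau)$ be a unit-speed curve of geodesic curvature $\lambda$, and write $\dot\sigma=\cos\theta\,e+\sin\theta\,\partial_s$. Since $\nabla_ee=\kappa\,\partial_s$ and $\nabla_{\partial_s}e=0$, we have Liouville's formula
\begin{equation}\label{liouville}
\dot t=\frac{\cos\theta}{j},\qquad\dot s=\sin\theta,\qquad\dot\theta=\lambda-\kappa\cos\theta .
\end{equation}

\begin{lemma}\label{quadrant}
The magnetic geodesic $\ga_v$ lies in the closed half-plane to the left of $g_v$. Its forward half lies in the quadrant $\exp\{\alpha v+\beta\,iv\mid\alpha,\beta\ge0\}$.
\end{lemma}

\begin{proof}
Apply \eqref{liouville} to $g_v$ in the coordinates of $\ga_v$. It gives $\ddot s=-\kappa\cos^2\theta$. Thus $s(0)=\dot s(0)=0$, $\ddot s(0)=-\mu<0$, and $\ddot s\le0$ wherever $s\le0$. Hence $s(\tau)<0$ for all $\tau\ne0$, and the two curves meet only at $\pi v$. Near this point $\ga_v$ is to the left of $g_v$, so it stays there. Its forward half also lies in the half-plane $\{t\ge0\}$.
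\end{proof}

\begin{lemma}\label{angle}
Assume \ref{H2}, and write a magnetic geodesic $\sigma$ in the coordinates of $\ga$, with $\theta$ taken modulo $2\pi$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item\label{forward} If $\sigma(\infty)=\ga(\infty)$, then $\theta\notin(0,\pi]$ wherever $s\ge0$.
\item\label{backward} If $\sigma(-\infty)=\ga(-\infty)$, then $\theta\notin[-\pi,0)$ wherever $s\ge0$.
\item\label{graph} If both endpoints agree, then $t\circ\sigma$ is an increasing diffeomorphism of $\R$. This also holds if $\ga$ is a geodesic.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma(\infty)=\ga(\infty)$, then as $\tau\to\infty$ the point $\sigma(\tau)$ stays at bounded distance from a point $\ga(r(\tau))$ with $r(\tau)\to\infty$. So $s$ is bounded, and $t\to\infty$ by \eqref{qg}, or by $j\ge1$ if $\ga$ is a geodesic. Likewise, $t\to-\infty$ as $\tau\to-\infty$ if the backward endpoints agree.

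\ref{forward} If $\theta(\tau)\in[\pi/2,\pi]$, then both $\dot\sigma(\tau)$ and $i\dot\sigma(\tau)$ have nonpositive $e$-component. By Lemma~\ref{quadrant}, $\sigma$ then remains in the half-plane $\{t\le t(\tau)\}$, which is impossible. So $\theta$ never lies in $[\pi/2,\pi]$. In the region where $s\ge0$ and $0<\theta<\pi/2$, we have
\[
\dot s>0\qquad\text{and}\qquad\dot\theta\ge\mu(1-\cos\theta)>0 .
\]
If $(s,\theta)$ is in this region at time $\tau_0$, it therefore never leaves. Then $\dot s\ge\sin\theta(\tau_0)>0$ for all $\tau\ge\tau_0$, although $s$ is bounded.

\ref{backward} Reversing both time and the orientation of $\Sigma$ preserves magnetic geodesics and replaces $(t,s,\theta)$ by $(-t,s,-\theta)$. Now apply \ref{forward}.

\ref{graph} At a zero of $\dot t$, the curve $\sigma$ is tangent to a geodesic $\{t=t_0\}$, so it lies on one side of that geodesic by Lemma~\ref{quadrant}. This contradicts $t\to\pm\infty$ as $\tau\to\pm\infty$.
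\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\ref{boundary}]
Only the homeomorphism claim under \ref{H2} remains. Given two distinct vectors in $T^1_p\M$, one is obtained from the other by a rotation through an angle in $(0,\pi]$. Their forward endpoints differ by Lemma~\ref{angle}\ref{forward}. With the roles exchanged, their backward endpoints differ by Lemma~\ref{angle}\ref{backward}. So both endpoint maps are continuous injections between circles, hence homeomorphisms.
\end{proof}

\begin{proposition}\label{strip}
Let $\ga$ and $\sigma$ be magnetic geodesics with $\ga(\pm\infty)=\sigma(\pm\infty)$. After possibly exchanging them, there are $t_0\in\R$ and $h\ge0$ such that, in the coordinates of $\ga$,
\begin{equation}\label{shear}
\sigma(\tau)=E(t_0+e^{\mu h}\tau,\,h).
\end{equation}
If $h>0$, then $K_\mu=0$ on $\{0\le s\le h\}$, and for each $c\in[0,h]$ the curve $S(c,\tau)=E(e^{\mu c}\tau,c)$ is a magnetic geodesic with the same endpoints.
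\end{proposition}

\begin{proof}
We first arrange that $s\equiv h\ge0$ and $\theta\equiv0$ along $\sigma$. In the flat case the curves are concentric horocycles, and we let $\sigma$ be the inner one. Under \ref{H2}, Lemma~\ref{angle}\ref{graph} shows that $\sigma$ is a graph over the $t$-axis, traversed with $t$ increasing. If it lies in $\{s<0\}$, then $\ga$ lies to its left. So after an exchange we may assume that $s=h\ge0$ at some point of $\sigma$. By Lemma~\ref{angle}\ref{forward} and \ref{backward}, $\theta=0$ wherever $s\ge0$. If $h>0$, the set of times with $s=h$ is therefore open and closed. If $h=0$, then $\sigma$ shares a velocity vector with $\ga$ and is a time shift of it. In both cases $s\equiv h$ and $\theta\equiv0$.

Now \eqref{liouville} gives $\kappa(t,h)=\mu$ for all $t$. If $h>0$, then \eqref{kappa} forces $k=0$ for $0\le s\le h$. In any case $j=e^{-\mu s}$ and $\kappa=\mu$ for these $s$, and the remaining claims follow from \eqref{liouville}.
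\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\ref{strips}]
By Proposition~\ref{strip}, all magnetic geodesics from $x$ to $y$ have the same normal geodesics, and they are level curves of $s$ in the coordinates of any one of them. The set of levels that occur is bounded by the Morse lemma and closed by Lemma~\ref{continuity}. Apply Proposition~\ref{strip} to the lowest and the highest. The form $j^2dt^2+ds^2$ of the metric gives the distance formula and shows that the normal component of $\partial_cS$ is $1$.
\end{proof}

\subsection{Orbit factor, periodic orbits and topological transitivity}\label{factor}

\begin{proposition}\label{projection}
Under \ref{H2} there is a continuous surjection $P\colon T^1\Sigma\to T^1\Sigma$ with
\[
P(f_\tau v)=f^0_{\rho_v(\tau)}(Pv),
\]
where each $\rho_v$ is an increasing homeomorphism of $\R$ that fixes $0$. If $v$ is regular, or if \ref{H3} holds, then $P^{-1}(Pv)=\{v\}$.
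\end{proposition}

\begin{proof}
For $v\in T^1\M$, let $Pv$ be the unique unit vector $w$ such that
\[
g_w(\pm\infty)=\ga_v(\pm\infty)\qquad\text{and}\qquad\pi v=g_{iw}(r)\ \text{ for some }r\in\R.
\]
The Morse lemma gives $|r|\le D$. So if $v_n\to v$, the vectors $Pv_n$ stay in a compact set. By Lemma~\ref{continuity}, each of their limit points satisfies the conditions that define $Pv$. Hence $P$ is continuous.

The formula for $P(f_\tau v)$ is Lemma~\ref{angle}\ref{graph} in the coordinates of $g_w$, with $\rho_v=t\circ\ga_v$. Together with visibility, it shows that $P$ is onto. It also shows that $P$ is injective on each orbit in $T^1\M$. So if $Pv=Pv'$ and $v\ne v'$, then $\ga_v$ and $\ga_{v'}$ are different curves with the same endpoints. In that case \ref{H3} fails, and $v$ is singular by Proposition~\ref{strip}. Finally, $P$ commutes with deck transformations, so it descends to $T^1\Sigma$ with the same properties.
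\end{proof}

\begin{lemma}\label{regular}
Under \ref{H2}, the regular vectors form an open dense set.
\end{lemma}

\begin{proof}
Openness is clear. Given $v\in T^1_p\M$, choose $q_n$ within $\operatorname{diam}\Sigma$ of $\ga_v(n)$ with $K_\mu(q_n)<0$. By Corollary~\ref{connect}, $q_n=\ga_{v_n}(t_n)$ with $v_n\in T^1_p\M$ and $t_n\to\infty$. Each $v_n$ is regular. By Lemma~\ref{continuity}, every limit point of $(v_n)$ has forward endpoint $\lim q_n=\ga_v(\infty)$, so it equals $v$ by Theorem~\ref{main}\ref{boundary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\ref{periodic} and \ref{transitive}]
By Section~\ref{classical} we may assume \ref{H2}. By Lemma~\ref{regular}, it suffices to test density on nonempty open sets $U\subset T^1\Sigma$ of regular vectors. For these, $P^{-1}(PU)=U$. Hence $PU$ is the complement of the compact set $P(T^1\Sigma\smallsetminus U)$, and so it is open.

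It follows that some $v\in U$ has $f^0$-periodic image. Then $P(f_\tau v)=Pv$ for some $\tau>0$, and therefore $f_\tau v=v$. This proves \ref{periodic}.

Next choose $v$ such that the forward $f^0$-orbit of $Pv$ is dense. That orbit meets each $PU$, so the forward orbit of $v$ meets each $U$. Lastly, every dense orbit passes over the open set $\{K_\mu<0\}$ and is thus regular.
\end{proof}

\subsection{Expansivity and applications}\label{exp}

\begin{proof}[Proof of Theorem~\ref{main}\ref{equivalence}, \ref{expansive} and \ref{states}]
\emph{Orbit-equivalence and expansivity.} Proposition~\ref{projection} gives the orbit factor. Under \ref{H3}, $P$ is a continuous bijection of a compact metric space, hence an orbit-equivalence. Orbit-equivalence to the geodesic flow implies expansivity. It remains to show that expansivity implies \ref{H3}.

If \ref{H3} fails, then, whether or not $\Sigma$ is magnetically flat, Proposition~\ref{strip} provides a strip with $h>0$. For $0<c\le h$, the curves $t\mapsto e(t,0)$ and $t\mapsto e(t,c)$ are an orbit and a reparametrized orbit. They stay within distance $c$ of each other, because $e$ is parallel along the normal geodesics. Fix $\epsilon$ below the injectivity radius of $\Sigma$. If $c<\epsilon$ and $|t|<\epsilon$, then $E(0,c)$ and $E(t,0)$ are distinct points of the $\epsilon$-ball about $E(0,0)$, so they remain distinct in $\Sigma$. Since $c$ can be arbitrarily small, the flow is not expansive.

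\emph{Kinematic-expansivity.} Let $\delta$ be below the injectivity radius, and suppose that $d(f_\tau v,f_\tau w)\le\delta$ for all $\tau$. Then $\ga_v$ and $\ga_w$ have lifts with $d(\ga(\tau),\sigma(\tau))\le\delta$ for all $\tau$. The lifts have the same endpoints, so by symmetry we may assume \eqref{shear}. The geodesic segment from $\ga(\tau)$ to $\sigma(\tau)$ lies in $\{|s|\le\delta\}$, where $j\ge e^{-\mu\delta}$. Therefore
\[
\bigl|t_0+(e^{\mu h}-1)\tau\bigr|\le\delta e^{\mu\delta}\qquad\text{for all }\tau\in\R .
\]
This forces $h=0$, so $w=f_{t_0}v$ with $|t_0|\le\delta e^{\mu\delta}$. The bound tends to $0$ with $\delta$.

\emph{Entropy-expansivity and equilibrium states.} By kinematic-expansivity and uniform continuity of the flow on $[0,1]\times T^1\Sigma$, there is $\delta>0$ with $Z_\delta(v)\subset f_{[-1,1]}v$ for all $v$. An orbit segment has zero entropy, since $d(f_{n+t}v,f_{n+t'}v)\le C|t-t'|$ with $C$ independent of $n$. So $f_1$ is entropy-expansive. For continuous $\varphi$, the function $\nu\mapsto h_\nu(f_1)+\int\varphi\,d\nu$ is then upper semicontinuous by Section~\ref{dynamics}. It attains its maximum on the compact set of flow-invariant probability measures.
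\end{proof}

\end{document}
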